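\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\chicon}{\chi_{\nleftrightarrow}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof for single-conflict colorings of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a \emph{single-conflict coloring} problem, every edge of a graph forbids one ordered pair of colors at its endpoints. We give a short proof that $\lceil 2\sqrt{\mu d\,[1+\log((d+1)\Delta)]}\,\rceil$ colors suffice for a $d$-degenerate graph of maximum degree $\Delta$ and edge-multiplicity at most $\mu$. This implies the main theorem of Bradshaw and Masa\v{r}\'ik and removes its exponential dependence on $\mu$. One exponential moment replaces the enumeration in their proof.
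\end{abstract}

\maketitle

\section{Introduction}

Our graphs are finite and loopless, have at least one edge, and may have parallel edges. Degrees count edges with multiplicity, and a graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. Logarithms are natural.

Fix a graph $G$ and a set $C$ of colors. A \emph{conflict function} $f$ specifies, for every edge $e$ with endpoints $v$ and $w$, a \emph{conflict} $f(v,e,w)=(c,c')\in C^2$, with the convention that $f(w,e,v)=(c',c)$. A map $\phi:V(G)\to C$ is a \emph{single-conflict coloring} if no edge $e=vw$ has $(\phi(v),\phi(w))=f(v,e,w)$. The \emph{single-conflict chromatic number} $\chicon(G)$ is the least $k$ such that every conflict function on $G$ with $|C|=k$ admits such a coloring.

\subsection{Background}
Colorings with forbidden pairs go back to Fraigniaud, Heinrich, and Kosowski \cite{FHK} and to Dvo\v{r}\'ak and Postle \cite{DP}. They include proper colorings, DP-colorings, and the adapted colorings of Hell and Zhu \cite{HZ}. Dvo\v{r}\'ak, Esperet, Kang, and Ozeki \cite{DEKO} defined $\chicon$. They proved that $\chicon(G)=O(\sqrt\Delta)$ for graphs of maximum degree $\Delta$, and that $\chicon(G)=O((g+1)^{1/4}\log(g+2))$ for simple graphs of Euler genus $g$.

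For $d$-degenerate graphs, greedy coloring gives $\chicon(G)\le d+1$, and a construction of Kostochka and Zhu \cite{KZ} attains this bound. The authors of \cite{DEKO} asked whether a better bound holds once the number of vertices is taken into account.

\begin{question}[\cite{DEKO}]\label{q}
Does every $d$-degenerate graph $G$ with $n$ vertices satisfy $\chicon(G)=O(\sqrt d\log n)$?
\end{question}

Bradshaw and Masa\v{r}\'ik answered yes for edge-multiplicity at most $\log\log n$, as a consequence of their main theorem.

\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{BM}}]\label{thm:BM}
Every $d$-degenerate graph $G$ of maximum degree $\Delta$ and edge-multiplicity at most $\mu$ satisfies
\[
\chicon(G)\le\left\lceil 2^{\mu/2+2}\sqrt{\mu d\,[1+\log((d+1)\Delta)]}\right\rceil .
\]
If $G$ is simple, then $\chicon(G)\le\lceil 2\sqrt{d\,[1+\log((d+1)\Delta)]}\,\rceil$.
\end{theorem}

Their proof adapts a method that Aharoni, Berger, Chudnovsky, Havet, and Jiang \cite{ABCHJ} used for cooperative colorings of trees. A related random selection of colors appears in \cite[Lemma~13]{DEKO}. The graph is oriented, each vertex draws a random \emph{inventory} of colors, and a vertex may use only those of its colors that conflict with no color in the inventory of an out-neighbor. The Lov\'asz Local Lemma applies if a vertex is unlikely to lose its whole inventory.

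In a simple graph, different colors at a vertex are lost independently, and this probability is easy to bound. With parallel edges the independence fails. To handle this, the proof in \cite{BM} sums over all possible inventories and over their partitions according to the cause of loss, bounds the resulting sums by induction, and compares them term by term with the expansion of a product.

\subsection{Our results}
We prove both parts of Theorem \ref{thm:BM} by one short argument, which also gives a better bound.

\begin{theorem}\label{thm:main}
Every $d$-degenerate graph $G$ of maximum degree $\Delta$ and edge-multiplicity at most $\mu$ satisfies
\[
\chicon(G)\le\left\lceil 2\sqrt{\mu d\,[1+\log((d+1)\Delta)]}\right\rceil .
\]
\end{theorem}

The first part of Theorem \ref{thm:BM} follows because $2\le 2^{\mu/2+2}$, and the second part is the case $\mu=1$. Since we may take $d\le\Delta\le\mu n$, the answer to Question \ref{q} is yes whenever $\mu=O(\log n)$.

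The inventories and the use of the Local Lemma are those of \cite{ABCHJ,BM}. What we change is the order in which the inventories are revealed: we reveal those of the out-neighbors of a vertex $v$ first. The chance that $v$ has no usable color then depends only on \emph{how many} colors are blocked at $v$. This number is at most a sum of independent random variables, whatever the parallel edges are. It remains to bound an exponential moment of that sum, in the standard manner of Chernoff and Hoeffding \cite{Hoeffding}. The whole proof is in Section \ref{sec:main}.

For every $\mu$, Theorem \ref{thm:main} can be tight up to a factor of $O(\sqrt{\log d})$. Indeed, let $d=s\mu\ge2$, and replace each edge of $K_{s,d^s}$ by $\mu$ parallel edges. The resulting graph is $d$-degenerate with $\Delta=\mu d^s$, so our bound is $O(d\sqrt{\log d})$, while $\chicon>d$ by \cite[Section 1]{DEKO}.

If one wants only a bound in terms of $n$, as in Question \ref{q}, then the inventories and the Local Lemma can be dropped as well. In Section \ref{sec:order}, which is independent of Section \ref{sec:main}, we obtain the following bound and use it to remove the logarithm from the genus bound of \cite{DEKO}.

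\begin{theorem}\label{thm:n}
Every $d$-degenerate graph $G$ with $n$ vertices and edge-multiplicity at most $\mu$ satisfies $\chicon(G)\le\lceil 3\sqrt d+3\mu\log n\rceil$.
\end{theorem}

\begin{corollary}\label{cor:genus}
Every simple graph $G$ of Euler genus $g$ satisfies $\chicon(G)=O((g+1)^{1/4})$.
\end{corollary}

\section{Conflicts of bounded restrictiveness}\label{sec:main}

The vertices of a $d$-degenerate graph can be ordered so that each has at most $d$ edges to earlier vertices. Directing every edge toward its earlier endpoint makes all out-degrees at most $d$. As in \cite{BM}, we therefore work with oriented graphs. The conflict of an arc $e$ from $v$ to $w$ is written $f(v,e,w)$, with the color of the tail first. The following notion is also from \cite{BM}.

\begin{definition}
For vertices $v,w$ and a color $c'$, let $a_v(w,c')$ be the number of colors $c$ such that some arc from $v$ to $w$ has conflict $(c,c')$. The \emph{restrictiveness} of $f$ is the largest of the numbers $a_v(w,c')$.
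\end{definition}

The only result we quote is the symmetric Lov\'asz Local Lemma.

\begin{theorem}[\cite{EL}; see {\cite[Chapter 5]{AS}}]\label{thm:LLL}
Suppose that each event in a finite family has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $\mathrm{e}\,p\,(D+1)\le1$, then with positive probability none of the events occurs.
\end{theorem}

Restrictiveness never exceeds edge-multiplicity, so the next theorem implies Theorem \ref{thm:main}. It also contains both oriented statements of \cite{BM}: their Theorem 2.3 is the case $r=1$, and their Theorem 3.1 has $2^{r/2+2}$ in place of our leading factor $2$.

\begin{theorem}\label{thm:oriented}
Let $G$ be an oriented graph with degrees at most $\Delta$ and out-degrees at most $d$, and let $f$ be a conflict function of restrictiveness at most $r$ using a set $C$ of $k$ colors. If
\[
k\ge 2\sqrt{rd\,[1+\log((d+1)\Delta)]},
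\]
then $G$ has a single-conflict coloring.
\end{theorem}

\begin{proof}
Put $t=k/(2rd)$ and $q=\exp(-t)$. Give each vertex $v$ a random inventory $S_v\subseteq C$ by omitting each color with probability $q$, with all choices independent. Call a color $c$ \emph{blocked at $v$} if some arc from $v$ to a vertex $w$ has a conflict $(c,c')$ with $c'\in S_w$. Let $B_v$ be the event that $S_v$ contains no unblocked color. If no $B_v$ occurs, then choosing an unblocked color from each inventory gives a single-conflict coloring.

Fix $v$, and list as $(w_1,c_1),\dots,(w_m,c_m)$ the distinct pairs for which $a_i:=a_v(w_i,c_i)$ is positive. We have $a_i\le r$, and $\sum_i a_i\le d$ because each arc leaving $v$ has just one conflict. The number of colors blocked at $v$ is at most
\[
X=\sum_{i=1}^m a_i\,\mathbf 1[c_i\in S_{w_i}],
\]
and the terms of this sum are independent. Reveal every inventory except $S_v$. This determines $X$ and a set of at least $k-X$ unblocked colors, and $B_v$ occurs only if $S_v$ omits all of them. Hence
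\[
\Pr(B_v)\le\E\big[q^{k-X}\big]=q^k\prod_{i=1}^m\big(1+(1-q)(q^{-a_i}-1)\big).
\]
For $a\ge1$ we have $1-q\le1-q^a$, and so
\[
1+(1-q)(q^{-a}-1)\le q^a+q^{-a}-1=2\cosh(ta)-1\le\exp(t^2a^2),
\]
where the last step compares Taylor coefficients: $2/(2j)!\le1/j!$ for $j\ge1$. Since $\sum_i a_i^2\le rd$, it follows that
\[
\Pr(B_v)\le\exp(-tk+t^2rd)=\exp\left(-\frac{k^2}{4rd}\right)\le\frac1{\mathrm{e}\,(d+1)\Delta}.
\]

Finally, $B_v$ is determined by the inventories of $v$ and its out-neighbors. It is therefore mutually independent of the events $B_u$, $u\ne v$, for which $u$ is not adjacent to $v$ and shares no out-neighbor with $v$. This excludes at most $\Delta+d(\Delta-1)\le(d+1)\Delta-1$ vertices $u\ne v$. By Theorem \ref{thm:LLL}, with positive probability no $B_v$ occurs.
\end{proof}

\section{Graphs of bounded order}\label{sec:order}

Here we color greedily at random and again take an exponential moment. The idea of keeping few edges active at each vertex appears in \cite[Lemma 13]{DEKO}. Casselgren and Eriksson \cite{CE} analyze greedy coloring along a degeneracy order when the conflicts are random. In our setting the conflicts are arbitrary, and the randomness lies in the choice of colors.

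\begin{proof}[Proof of Theorem \ref{thm:n}]
Let $|C|=k\ge3\sqrt d+3\mu\log n$. Order the vertices so that each has at most $d$ edges to earlier vertices, direct every edge toward its earlier endpoint, and choose the colors $\phi(v)$ in this order. Call an arc from $v$ to $w$ with conflict $(c,c')$ \emph{active} if $\phi(w)=c'$, and let $X_v$ count the active arcs leaving $v$. If $X_v\le k/2$, then at least $k/2$ colors at $v$ create no conflict with earlier vertices, and we choose $\phi(v)$ uniformly among all such colors. Otherwise we choose $\phi(v)$ uniformly from $C$. In both cases, given the earlier choices, each color has probability at most $2/k$. It suffices to show that $\Pr(X_v>k/2)<1/n$ for each $v$.

Fix $v$. Let $m_w\le\mu$ be the number of arcs from $v$ to $w$, and let $Y_w$ be the number of these that are active. Since $2^y\le1+y$ for $0\le y\le1$,
\[
\E\big[2^{Y_w/\mu}\,\big|\,\text{colors chosen before }w\big]\le1+\frac{2m_w}{\mu k}\le\exp\left(\frac{2m_w}{\mu k}\right).
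\]
Applying this to the out-neighbors of $v$ from last to first gives $\E[2^{X_v/\mu}]\le\exp(2d/(\mu k))$. By Markov's inequality,
\[
\Pr(X_v>k/2)\le\exp\left(\frac1\mu\left(\frac{2d}k-\frac k2\log2\right)\right)<\frac1n,
\]
because $2d/k\le\sqrt d$ and $\frac k2\log2>\frac k3\ge\sqrt d+\mu\log n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:genus}]
We use the reduction from \cite{DEKO}. Delete vertices of degree at most $6$ for as long as possible, and let $H$ be what remains. With at least $7$ colors, every single-conflict coloring of $H$ extends greedily to $G$, so we may assume that $H$ is nonempty. If $H$ has $n$ vertices and $m$ edges, then Euler's formula gives $7n/2\le m\le3n+3g$, whence $n\le6g$ and $m\le21g$. A simple graph of minimum degree $\delta$ has at least $\delta^2/2$ edges, so $H$ is $\lfloor\sqrt{42g}\rfloor$-degenerate. Theorem \ref{thm:n} now gives $\chicon(H)\le\lceil3(42g)^{1/4}+3\log(6g)\rceil=O(g^{1/4})$.
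\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCHJ}
R.~Aharoni, E.~Berger, M.~Chudnovsky, F.~Havet, and Z.~Jiang.
Cooperative colorings of trees and of bipartite graphs.
\emph{Electron. J. Combin.}, 27(1):Paper 1.41, 2020.

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BM}
P.~Bradshaw and T.~Masa\v{r}\'ik.
Single-conflict colorings of degenerate graphs.
\emph{J. Graph Theory}, doi:10.1002/jgt.23025. Numbering follows arXiv:2112.06333.

\bibitem{CE}
C.~J. Casselgren and K.~Eriksson.
Single conflict coloring and palette sparsification of uniform hypergraphs.
arXiv:2601.06990, 2026.

\bibitem{DEKO}
Z.~Dvo\v{r}\'ak, L.~Esperet, R.~J. Kang, and K.~Ozeki.
Single-conflict colouring.
\emph{J. Graph Theory}, 97(1):148--160, 2021. Numbering follows arXiv:1803.10962.

\bibitem{DP}
Z.~Dvo\v{r}\'ak and L.~Postle.
Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8.
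\emph{J. Combin. Theory Ser. B}, 129:38--54, 2018.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{FHK}
P.~Fraigniaud, M.~Heinrich, and A.~Kosowski.
Local conflict coloring.
In \emph{57th IEEE Symposium on Foundations of Computer Science}, pages 625--634, 2016.

\bibitem{HZ}
P.~Hell and X.~Zhu.
On the adaptable chromatic number of graphs.
\emph{European J. Combin.}, 29(4):912--921, 2008.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KZ}
A.~V. Kostochka and X.~Zhu.
Adapted list coloring of graphs and hypergraphs.
\emph{SIAM J. Discrete Math.}, 22(1):398--408, 2008.

\end{thebibliography}

\end{document}
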